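\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\Lb}{\overline{\mathrm{L}}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\IbMod}{IbMod}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Map}{Map}
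\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HQ}{HQ}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ad}{ad}
\newcommand{\lra}{\longrightarrow}

\title[Cotangent complex of dg operads via twisted extensions]{The cotangent complex of a dg operad via twisted square-zero extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz and Hoang identified the cotangent complex of a connective $\Sigma$-cofibrant dg operad $\cP$ with the infinitesimal bimodule $(\cP\circ_{(1)}\mathcal I_C)[-1]$. We give a short direct proof, which does not need connectivity. It consists of one split exact sequence and one explicit Quillen adjunction, whose right adjoint is a square-zero extension with extra colors. We also give short proofs of their cofiber sequence for the dg little discs operad and of their description of first-order deformations by Quillen cohomology.
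\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An associative algebra $A$ comes with an exact sequence of bimodules
$$0\lra\Omega_A\lra A\otimes A\lra A\lra 0 .$$
Versions of this sequence accompany the computation of cotangent complexes in several settings.
\begin{enumerate}
\item For a cofibrant algebra, the left-hand term is the cotangent complex \cite{Qui}. Dg categories with a fixed set of objects behave in the same way \cite{Tab}.
\item If the objects of a dg category may vary, its cotangent complex is the desuspension of the right-hand term \cite{HNP}.
\item For operads with varying colors, Hoang \cite{Hoa} found a formula for the cotangent complex over a general base category. Harpaz and Hoang \cite{HH} evaluated it for chain complexes, and deduced an operadic form of the sequence.
\end{enumerate}
We reverse the last deduction. The operadic sequence can be checked by hand, and the cone of its first map turns out to corepresent an explicit right Quillen functor. These two facts determine the cotangent complex.

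\subsection{Terminology and notation}

\begin{enumerate}
\item We fix a commutative ring $\kk$ and write $\Op$ for the category of colored symmetric dg operads over $\kk$, with varying sets of colors.
\item $\IbMod(\cP)$ is the category of \textbf{infinitesimal bimodules} over $\cP\in\Op$. Bimodules and left modules over an operad are always meant in the infinitesimal sense.
\item For an object $A$ of a (semi-)model category $\mathbf M$, the \textbf{tangent category} $\cT_A\mathbf M$ is the category of spectra in $\mathbf M_{A//A}$. The \textbf{cotangent complex} is $\rL_A=\mathbb L\Sigma^\infty_+(A)$. \textbf{Quillen cohomology} is given by
$$\HQ^\star(A;M)=\Map(\rL_A,M),\qquad \HQ^n(A;M)=\pi_0\Map(\rL_A,M[n]).$$
All mapping spaces are derived.
\end{enumerate}

\subsection{Cotangent complex of dg operads}

Let $\cP$ be a $\Sigma$-cofibrant dg operad with set of colors $C$. Coefficients for its Quillen cohomology are regarded as bimodules by means of Hoang's equivalence $\cT_\cP\Op\simeq\IbMod(\cP)$. Let $\Lb_\cP=\cP\circ_{(1)}\mathcal I_C$ be the bimodule of operations with one marked input (\S\ref{s:bimod}), so that
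$$\Lb_\cP(c_1,\dots,c_m;c)=\cP(c_1,\dots,c_m;c)^{\oplus m}.$$
Our main goal is the following.

\begin{thm}[\ref{t:main}]\label{t:A}
The equivalence $\cT_\cP\Op\simeq\IbMod(\cP)$ carries $\rL_\cP$ to $\Lb_\cP[-1]$. Hence, for $M\in\IbMod(\cP)$,
$$\HQ^\star(\cP;M)\simeq\Map(\Lb_\cP[-1],M),\qquad \HQ^n(\cP;M)\cong\pi_0\Map(\Lb_\cP,M[n+1]).$$
\end{thm}

For connective $\cP$ this is \cite[Theorem 1.2.1]{HH}. The proof there rests on \cite[\S5]{Hoa}, which compares $\rL_\cP$ with the cotangent complex of $\cP$ as a non-infinitesimal bimodule, under a hypothesis called goodness. It then transports the result to infinitesimal bimodules and expresses it as a homotopy colimit of looped tensor powers of spheres. Connectivity serves to ensure goodness.

We use none of these steps. The only result on tangent categories of operads that we quote is the equivalence needed to state the theorem. Our proof occupies \S\ref{s:main} and produces $\Lb_\cP$ together with its bimodule structure.

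\begin{rem}
The exact sequence we use appears, with the same maps, in \cite[\S3.2]{HH}. There it is a cofiber sequence, obtained as a consequence of the theorem for cofibrant connective operads. Its splitting imitates the classical one for algebras \cite{CQ}. Adjoining objects by twisting a differential is the idea behind twisted complexes \cite{BK}; see \cite{DSV} for twisting in operads. What we add is that twisting turns the square-zero extension into a right Quillen functor, which computes $\Omega^\infty_+$.
\end{rem}

Next, let $\EE_n$ be the operad of normalized singular chains on the little $n$-discs operad. Let $G_n$ be the free $\EE_n$-bimodule on one generator of arity $0$ and degree $0$.

\begin{thm}[\ref{t:En}]\label{t:B}
The map $G_n\to\EE_n$ that picks out the nullary operation has homotopy cofiber $\Lb_{\EE_n}[n]$.
\end{thm}

This is \cite[Theorem 1.2.6]{HH}. It is modeled on results of Francis \cite{Fra} and Lurie \cite{HA} for $\rE_n$-algebras, and of Hoang \cite{Hoa} for the topological operad. From \cite[\S4]{HH} we borrow the idea of tensoring with $\EE_n$ along the diagonal. A Thom isomorphism replaces the auxiliary bimodules and the stable splitting used there.

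\subsection{Deformations and Quillen cohomology}

Our last statement is the main result of the second half of \cite{HH}. Its terms are recalled in \S\ref{s:setting}.

\begin{thm}[\ref{t:def}]\label{t:C}
Let $\cF$ be a formal moduli context over a field of characteristic $0$. Let $X\in\cF(\kk)$ be fibrant and cofibrant, and let $M$ be a connective $\Omega$-spectrum of artinian algebras. Then
$$\Def(X,\Omega^\infty M)\simeq\HQ^\star(X;M(X)[1]).$$
\end{thm}

Connectivity of $M$ is not listed in \cite[Theorem 5.2.7]{HH}. It is used in the proof given there, and the statement is false without it (Remark \ref{r:counter}). It holds for the dual numbers and in the other applications made in \cite{HH}. Like \cite{HH} and \cite[\S5.2]{DAG}, we write $\Omega^\infty M$ as a pullback. We then compute a single fiber by adjunction, with no detour through loop spaces and spaces of automorphisms.

\section{Background and conventions}

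Complexes are unbounded and homologically graded, with differential $\partial$. The Koszul sign rule applies throughout.

\subsection{Infinitesimal bimodules}\label{s:bimod}

A bimodule over an operad $\cQ$ is a collection $M$ with partial compositions $x\circ_i m$ and $m\circ_i x$, for $x\in\cQ$ and $m\in M$. The axioms say that $\cQ\oplus M$ is an operad when the composite of two elements of $M$ is declared to be zero \cite{MV}. This operad is the \textbf{square-zero extension} $\cQ\ltimes M$.

A \textbf{derivation} $d:\cQ\to M$ is an equivariant linear map of degree $0$ such that
$$d(x\circ_i y)=dx\circ_i y+x\circ_i dy .$$
We do not require it to commute with $\partial$. Every derivation kills the identity operations.

We need three bimodules, all natural in $\cQ$.
\begin{enumerate}
\item $F_\cQ$ is the free bimodule on cycles $e_c$ of degree $0$ and level $(c;c)$, one for each color $c$. Thus $F_\cQ=\cQ\circ_{(1)}\cQ$. As a left module it is free on the collection $\cQ$, embedded by $x\mapsto e\circ x$. We omit the subscript of $e$ when it is determined by the context.

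\item $\Omega_\cQ$ is the target of the universal derivation $\delta:\cQ\to\Omega_\cQ$, with $\partial\delta x=\delta\partial x$. The elements $\delta x$ generate it as a left module, because $\delta x\circ_i y=\delta(x\circ_i y)-x\circ_i\delta y$.

\item $\Lb_\cQ$ has in each level of arity $m$ the sum of $m$ copies of the corresponding level of $\cQ$. We write $x^{(i)}$ for the element $x$ of the $i$-th copy, and think of its $i$-th input as marked. Both actions are given by composition in $\cQ$, with the mark staying on its input. The one exception is composition into the marked input:
$$x^{(i)}\circ_i y=\sum_{l\text{ an input of }y}(x\circ_i y)^{(l)} .$$
This is the structure described in \cite[\S3.1]{HH}. As a left module, $\Lb_\cQ$ is free on the elements $\id_c^{(1)}$; that is, $\Lb_\cQ=\cQ\circ_{(1)}\mathcal I_C$.
\end{enumerate}

The bimodule $t:=\Lb_{\Com}$, with $t(m)=\kk^m$, is the \textbf{Pirashvili functor}. In general $\Lb_\cQ$ is the levelwise tensor product $\cQ\otimes t$.

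\subsection{Model structures and the tangent category}\label{s:model}

We work with the same homotopy theories as \cite[\S\S2.4--2.5]{HH}, and use the following standard properties.

\begin{enumerate}
\item[(M1)] $\Op$ has the Dwyer--Kan semi-model structure, which is a model structure if $\mathbb Q\subseteq\kk$ (see \cite{Cav}). The weak equivalences are the levelwise quasi-isomorphisms that are essentially surjective on homotopy categories. The trivial fibrations are the levelwise surjective quasi-isomorphisms that are surjective on colors. The fibrations are detected by a set of generating trivial cofibrations between cofibrant operads. Cofibrant operads and $\Sigma$-cofibrant operads are levelwise cofibrant.

\item[(M2)] $\IbMod(\cQ)$ is a model category in which the fibrations are the surjections and the weak equivalences are the levelwise quasi-isomorphisms. A map $g:\cQ\to\cQ'$ gives a Quillen adjunction $g_!\dashv g^*$. This is a Quillen equivalence if $g$ is a weak equivalence of levelwise cofibrant operads.
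\end{enumerate}
For the last assertion, recall that bimodules are the modules over a dg category whose morphism complexes are sums of tensor products of levels of $\cQ$. So $g$ induces a quasi-equivalence of these dg categories.

The fibrant objects of $\cT_\cP\Op$ are the levelwise fibrant \textbf{$\Omega$-spectra}. These are the diagrams $X:\mathbb N\times\mathbb N\to\Op_{\cP//\cP}$ whose off-diagonal entries are weakly equivalent to $\cP$ and whose diagonal squares are homotopy Cartesian. The right adjoint $\Omega^\infty_+$ of $\Sigma^\infty_+$ sends $X$ to $X_{0,0}\to\cP$.

Given $X$, restrict the colors of $X_{0,0}$ along the section $\cP\to X_{0,0}$. This yields a $C$-colored operad $X_{0,0}|_C$ over and under $\cP$. Put
$$\Phi(X)=\ker\big(X_{0,0}|_C\to\cP\big)\in\IbMod(\cP).$$
The equivalence referred to in Theorem \ref{t:A} is the following one.

\begin{thm}[{\cite[\S4.4]{Hoa}}]\label{t:hoang}
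If $\cP$ is $\Sigma$-cofibrant, then $\Phi:\cT_\cP\Op\to\IbMod(\cP)$ is a right Quillen equivalence.
\end{thm}

\section{Quillen cohomology of dg operads}\label{s:main}

We first establish the exact sequence, then the adjunction, and then deduce Theorem \ref{t:A}.

\subsection{A split exact sequence}

\begin{notn}
Let $x$ be an operation of arity $m$. Suppose that unary elements $a_0$ and $a_1,\dots,a_m$ of a bimodule, all of degree $r$, are attached to the output and to the inputs of $x$. Set
$$\ad_a(x)=a_0\circ x-(-1)^{r|x|}\sum_{i=1}^m x\circ_i a_i .$$
If the same element is attached to the $i$-th input of $x$ and to the output of $y$, then
\begin{equation}\label{e:leibniz}
\ad_a(x\circ_i y)=\ad_a(x)\circ_i y+(-1)^{r|x|}\,x\circ_i\ad_a(y).
\end{equation}
Indeed, the two terms on the right in which this element stands between $x$ and $y$ cancel, and the remaining terms are those on the left.
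\end{notn}

In particular $\ad_e:\cQ\to F_\cQ$ is a derivation, and it commutes with $\partial$. So we may define maps of bimodules $j:\Omega_\cQ\to F_\cQ$ and $\varphi:F_\cQ\to\Lb_\cQ$ by
$$j(\delta x)=e\circ x-\sum_i x\circ_i e,\qquad \varphi(e_c)=\id_c^{(1)}.$$

\begin{lem}\label{l:exact}
For every dg operad $\cQ$, the sequence
$$0\lra\Omega_\cQ\overset{j}{\lra}F_\cQ\overset{\varphi}{\lra}\Lb_\cQ\lra0$$
is exact.
\end{lem}

\begin{proof}
We split it as a sequence of left modules. By freeness there are maps of left modules $s:\Lb_\cQ\to F_\cQ$ and $h:F_\cQ\to\Omega_\cQ$ with
$$s(x^{(i)})=x\circ_i e,\qquad h(e\circ x)=\delta x .$$
We have $\varphi(x\circ_i e)=x^{(i)}$ and $\varphi(e\circ x)=\sum_i x^{(i)}$, so $\varphi s=\id$ and $\varphi j=0$. Since $h(e)=\delta(\id)=0$, we have $hj(\delta x)=\delta x$, so $hj=\id$. Finally,
$$(jh+s\varphi)(e\circ x)=\Big(e\circ x-\sum_i x\circ_i e\Big)+\sum_i x\circ_i e=e\circ x,$$
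so $jh+s\varphi=\id$.
\end{proof}

Let $K_\cQ$ be the desuspended mapping cone of $j$. Writing $\sigma$ for desuspension, it is
$$K_\cQ=\Omega_\cQ\oplus\sigma F_\cQ,\qquad \partial(\omega+\sigma z)=\partial\omega-\sigma j(\omega)-\sigma\partial z .$$
By Lemma \ref{l:exact}, $\varphi$ induces a weak equivalence of bimodules, natural in $\cQ$:
\begin{equation}\label{e:K}
K_\cQ\overset{\simeq}{\lra}\Lb_\cQ[-1].
\end{equation}

\subsection{Twisted square-zero extensions}

\begin{cons}
For $M\in\IbMod(\cP)$ we define an operad $\Tw(M)$ over $\cP$. Its colors are the pairs $(c,a)$, where $c$ is a color of $\cP$ and $a\in M(c;c)$ is a cycle of degree $-1$. As graded modules, its operations are
$$\Tw(M)\big((c_1,a_1),\dots,(c_m,a_m);(c_0,a_0)\big)=(\cP\oplus M)(c_1,\dots,c_m;c_0),$$
and they compose as in $\cP\ltimes M$. The differential is
$$(x,z)\longmapsto\big(\partial x,\ \partial z+\ad_a(x)\big).$$
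It squares to zero because the $a_i$ are cycles, so that $\partial\ad_a+\ad_a\partial=0$. It is compatible with composition by \eqref{e:leibniz}.

The construction is functorial in $M$, and $\Tw(0)=\cP$. The restriction of $\Tw(M)$ to the colors $(c,0)$ is $\cP\ltimes M$.
\end{cons}

\begin{lem}\label{l:adj}
The functor $\Tw:\IbMod(\cP)\to\Op_{/\cP}$ has a left adjoint $K$, which sends $f:\cQ\to\cP$ to $f_!K_\cQ$.
\end{lem}

\begin{proof}
A lift of $f$ to $\Tw(M)$ has the form $q\mapsto(fq,a_q)$ on colors and $x\mapsto(fx,dx)$ on operations. It therefore consists of unary elements $a_q\in f^*M$ of degree $-1$ and a derivation $d:\cQ\to f^*M$, subject to
\begin{equation}\label{e:lift}
\partial a_q=0,\qquad d(\partial x)=\partial(dx)+\ad_a(x).
\end{equation}
On the other hand, a map of graded bimodules $K_\cQ\to f^*M$ amounts to an arbitrary pair $(a,d)$ of this kind, via $\sigma e_q\mapsto a_q$ and $\delta x\mapsto dx$. In $K_\cQ$ we have
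$$\partial(\sigma e_q)=0,\qquad \partial(\delta x)=\delta(\partial x)-\ad_{\sigma e}(x).$$
So the map commutes with the differentials exactly when \eqref{e:lift} holds. This gives natural bijections
$$\Hom_{\Op_{/\cP}}(\cQ,\Tw M)\cong\Hom(K_\cQ,f^*M)\cong\Hom(f_!K_\cQ,M).\qedhere$$
\end{proof}

\begin{prop}\label{p:quillen}
Let $\cP$ be levelwise cofibrant. Then $K\dashv\Tw$ is a Quillen adjunction, and $\mathbb LK(\cP)\simeq\Lb_\cP[-1]$.
\end{prop}

\begin{proof}
(1) Let $M\to M'$ be surjective with acyclic kernel. It is then surjective on cycles, so $\Tw(M)\to\Tw(M')$ is surjective on colors. On each complex of operations this map is surjective, with the same kernel as the corresponding level of $M\to M'$. Thus $\Tw$ preserves trivial fibrations, and $K$ preserves cofibrations. Taking $\cP=\cQ$, we see that $K_\cQ$ is cofibrant whenever $\cQ$ is.

(2) Let $g:\cQ\to\cQ'$ be a weak equivalence, with $\cQ$ cofibrant and $\cQ'$ levelwise cofibrant. The map $\Lb_\cQ\to g^*\Lb_{\cQ'}$ is levelwise a direct sum of quasi-isomorphisms. By \eqref{e:K}, the map $K_\cQ\to g^*K_{\cQ'}$ is a weak equivalence too. Since $K_\cQ$ is cofibrant, (M2) shows that its adjoint
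\begin{equation}\label{e:inv}
g_!K_\cQ\lra K_{\cQ'}
\end{equation}
is a weak equivalence.

(3) Suppose that $\cQ'$ is also cofibrant, and let $f':\cQ'\to\cP$ be any map. Then $K(g)$ is the image of \eqref{e:inv} under the left Quillen functor $f'_!$. As \eqref{e:inv} is a weak equivalence between cofibrant objects, so is $K(g)$. Hence $K$ sends the generating trivial cofibrations to trivial cofibrations, and $\Tw$ preserves fibrations.

Finally, let $g:\cQ\to\cP$ be a cofibrant resolution. By \eqref{e:inv} and \eqref{e:K},
$$\mathbb LK(\cP)=g_!K_\cQ\simeq K_\cP\simeq\Lb_\cP[-1].\qedhere$$
\end{proof}

\subsection{Main theorem}\label{s:thm}

We fix an $\Omega$-spectrum $V$ of complexes. Its entries are $V_{p,p}=\kk[p]$, $V_{p,q}=\mathrm{Cone}(\id_{\kk[p]})$ for $q>p$, and $V_{p,q}=0$ for $q<p$. Its structure maps are composites of the maps in the short exact sequences $\kk[p]\to\mathrm{Cone}(\id_{\kk[p]})\to\kk[p+1]$.

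\begin{thm}\label{t:main}
Let $\cP$ be a $\Sigma$-cofibrant dg operad. Then $\RR\Phi(\rL_\cP)\simeq\Lb_\cP[-1]$ in $\IbMod(\cP)$. Consequently, for every bimodule $M$,
$$\HQ^\star(\cP;M)\simeq\Map(\Lb_\cP[-1],M),\qquad \HQ^n(\cP;M)\cong\pi_0\Map(\Lb_\cP,M[n+1]).$$
\end{thm}

\begin{proof}
For a bimodule $M$, the diagram $M\otimes V$ is an $\Omega$-spectrum of bimodules whose $(0,0)$-entry is $M$. The functor $\Tw$ is right Quillen, $\Tw(0)=\cP$, and all bimodules are fibrant. Therefore
$$\widehat M:=\Tw(M\otimes V)$$
is a levelwise fibrant $\Omega$-spectrum in $\Op_{\cP//\cP}$. By construction,
$$\Omega^\infty_+\widehat M=\Tw(M),\qquad \Phi(\widehat M)=\ker(\cP\ltimes M\to\cP)=M .$$
Use in turn the equivalence $\Phi$, the adjunction $\Sigma^\infty_+\dashv\Omega^\infty_+$, and Proposition \ref{p:quillen}. We obtain equivalences, natural in $M$,
$$\Map(\RR\Phi(\rL_\cP),M)\simeq\Map(\rL_\cP,\widehat M)\simeq\Map_{\Op_{/\cP}}(\cP,\Tw M)\simeq\Map(\Lb_\cP[-1],M).$$
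The Yoneda lemma gives the first assertion. The second term is $\HQ^\star(\cP;M)$, which gives the two formulas.
\end{proof}

The case of an $\rE_\infty$-operad \cite[Theorem 1.2.4]{HH} follows at once, as it does there.

\begin{cor}
Let $\rE_\infty\to\Com$ be a $\Sigma$-cofibrant resolution. Under the equivalences $\cT_{\rE_\infty}\Op\simeq\IbMod(\rE_\infty)\simeq\IbMod(\Com)$, the cotangent complex corresponds to $t[-1]$.
\end{cor}

\begin{proof}
The second equivalence is (M2), and $\Lb_{\rE_\infty}\to\Lb_{\Com}=t$ is a levelwise quasi-isomorphism.
\end{proof}

\section{The dg little discs operads}

We realize the cofiber of $G_n\to\EE_n$ as the chain complex of a pair of spaces, and identify it by a Thom isomorphism.

\subsection{Discs with a marked point}

Let $n\geq1$, and let $D\subset\RR^n$ be the open unit disc. A point of $\rE_n(m)$ is a tuple $e=(e_1,\dots,e_m)$ of maps $e_i:D\to D$, $e_i(y)=r_iy+c_i$ with $r_i>0$, whose images are disjoint. We write $C_*$ for normalized singular chains over $\kk$. Through the shuffle map, $C_*$ takes topological operads and bimodules to dg ones, and $\EE_n=C_*(\rE_n)$.

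We have $G_n=C_*(W)$, where $W(m)=\rE_n(m+1)$ has its discs labeled $0,\dots,m$. The map $G_n\to\EE_n$ forgets the disc $0$.

\begin{cons}
Let $T(m)=\rE_n(m)\times D$. This is an $\rE_n$-bimodule, with actions
$$\mu\circ_i(e,x)=(\mu\circ_i e,\ \mu_i(x)),\qquad (e,x)\circ_i\nu=(e\circ_i\nu,\ x).$$
The pairs $(e,x)$ with $x$ outside the closures of all the discs $e_i(D)$ form a sub-bimodule $U\subset T$. Put
$$N=C_*(T)/C_*(U).$$
Let $p:T\to\rE_n$ be the projection. Define maps of pairs
$$v_i:(T(m),U(m))\lra(\RR^n,\RR^n\setminus0),\qquad v_i(e,x)=x-c_i .$$
Let $u\in H^n(\RR^n,\RR^n\setminus0;\kk)$ be the orientation class, and set $u_i=v_i^*u$.
\end{cons}

\begin{lem}\label{l:thom}
The bimodule $N$ is a homotopy cofiber of $G_n\to\EE_n$. Moreover, the map
$$H_q(N(m))\lra H_{q-n}(\rE_n(m))^{\oplus m},\qquad z\longmapsto\big(p_*(z\cap u_i)\big)_i$$
is an isomorphism for all $q$ and $m$.
\end{lem}

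\begin{proof}
Replacing the disc $0$ by its center defines a map of bimodules $W\to U$. The composite $W\to U\to T\to\rE_n$ forgets that disc, and $p$ is a levelwise homotopy equivalence.

Let $U'(m)\supseteq U(m)$ consist of the pairs in which $x$ is none of the centers $c_i$. Forgetting the radii maps each of $W(m)$, $U(m)$ and $U'(m)$ to the space of configurations of $m+1$ points in $D$. In each case the fibers are convex, and uniformly small radii give a continuous section. So all three maps are homotopy equivalences. Hence so are $W(m)\to U(m)$ and $U(m)\to U'(m)$. This proves the first claim, and allows us to replace $U$ by $U'$ in the second.

The maps
$$\iota_l:\rE_n(m)\times(D,D\setminus0)\lra(T(m),U'(m)),\qquad \iota_l(e,y)=(e,e_l(y)),$$
for $1\le l\le m$, are open embeddings. Their images are disjoint and cover the closed set $T(m)\setminus U'(m)$. By excision and the K\"unneth formula, they identify $H_q(T(m),U'(m))$ with $H_{q-n}(\rE_n(m))^{\oplus m}$.

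For $i\neq l$ the map $v_i\iota_l$ misses $0$, so $\iota_l^*u_i=0$. For $i=l$ it is $(e,y)\mapsto r_ly$, so $\iota_l^*u_l=1\times u$. The map in the statement is therefore inverse to this identification, up to sign.
\end{proof}

Regard $t$ as an $\EE_n$-bimodule through the augmentation $\EE_n\to\Com$. Let $N_{\geq n}\subseteq N$ consist of the $n$-cycles and all chains of higher degree. It is a sub-bimodule because $\EE_n$ is connective. The inclusion is a weak equivalence by Lemma \ref{l:thom}.

\begin{lem}\label{l:theta}
Evaluating $u_1,\dots,u_m$ on $n$-cycles defines a map of bimodules $\theta:N_{\geq n}\to t[n]$.
\end{lem}

\begin{proof}
The map is an equivariant chain map. For degree reasons, it suffices to check that it commutes with the action of points of $\rE_n$ on $n$-cycles.

Consider $(e,x)\mapsto(e,x)\circ_i\nu$. The function $v$ of the $l$-th new disc pulls back to $x-e_i(\nu_l(0))$. This is homotopic to $v_i$ as a map of pairs, through $x-e_i(\lambda\nu_l(0))$ with $0\le\lambda\le1$. The functions of the other discs are unchanged. So the $i$-th coordinate of $\theta$ is repeated once for each input of $\nu$, which is the right action on $t$.

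Consider $(e,x)\mapsto\mu\circ_i(e,x)$. The functions of the discs of $e$ are multiplied by a positive constant. The function of any other disc of $\mu$ pulls back to $\mu_i(x)-\mu_l(0)$ with $l\ne i$, which vanishes nowhere on $T(m)$. So $\theta$ is extended by zero, which is the left action on $t$.
\end{proof}

\subsection{The cofiber sequence}

Recall that the Alexander--Whitney map commutes with the shuffle map \cite[\S5.4]{AM}. Precisely, the two maps
$$C_*(X\times Y)\otimes C_*(X'\times Y')\lra C_*(X\times X')\otimes C_*(Y\times Y'),$$
obtained by applying them in either order, are equal. Thus the Alexander--Whitney diagonal $\EE_n\to\EE_n\otimes\EE_n$ is a map of operads. Through it, the levelwise tensor product of two $\EE_n$-bimodules is a bimodule. Since the augmentation is a counit for the diagonal, $\EE_n\otimes t[n]\cong\Lb_{\EE_n}[n]$.

\begin{thm}\label{t:En}
For every $n\ge0$ there is a cofiber sequence $G_n\to\EE_n\to\Lb_{\EE_n}[n]$ in $\IbMod(\EE_n)$. Consequently, every bimodule $M$ gives a fiber sequence
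$$\Omega^{n+1}\HQ^\star(\EE_n;M)\lra\Map(\EE_n,M)\lra\Map(\kk,M(0)).$$
\end{thm}

\begin{proof}
For $n=0$, the operad is $\kk$ in arities $0$ and $1$ and zero elsewhere. Its part of arity $0$ is $G_0$, and the quotient is $\Lb_{\EE_0}$.

Let $n\geq1$. The map $(p,\id):T\to\rE_n\times T$ is equivariant for the diagonal actions, and it sends $U$ into $\rE_n\times U$. Following it by the Alexander--Whitney map gives a map of bimodules $N\to\EE_n\otimes N$. We thus have a zigzag of bimodules
$$N\lra\EE_n\otimes N\overset{\simeq}{\longleftarrow}\EE_n\otimes N_{\geq n}\overset{1\otimes\theta}{\lra}\EE_n\otimes t[n]\cong\Lb_{\EE_n}[n].$$
In arity $m$, cocycles representing the $u_i$ extend $\theta$ to a chain map $N(m)\to\kk^m[n]$. So, by the definition of the cap product, the zigzag induces the map of Lemma \ref{l:thom} on homology, up to sign. It is therefore an isomorphism in the homotopy category, and that lemma gives the cofiber sequence.

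For the fiber sequence, apply $\Map(-,M)$ and Theorem \ref{t:main}.
\end{proof}

\section{First-order deformations}

In this section $\kk$ is a field of characteristic $0$.

\subsection{Formal moduli contexts}\label{s:setting}

We recall the definitions of \cite[\S5]{HH}. An \textbf{artinian algebra} is a finite-dimensional connective commutative dg algebra $R$, with an augmentation $\varepsilon:R\to\kk$, such that $\pi_0R$ is local. We write $u:\kk\to R$ for its unit.

A \textbf{formal moduli context} $\cF$ assigns functorially a combinatorial model category $\cF(R)$ to each artinian $R$, and a Quillen adjunction $f_!\dashv f^*$ to each map $f$. Two conditions are imposed.
\begin{enumerate}
\item Every $f^*$ preserves weak equivalences, and weak equivalences of algebras give Quillen equivalences.
\item If a square exhibits $R$ as a homotopy pullback of $R'\to S\leftarrow R''$, and both maps are surjective on $\pi_0$, then $\cF$ sends it to a homotopy Cartesian square.
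\end{enumerate}
Write $\cD_R$ for the underlying $\infty$-category of $\cF(R)$, and $\cD=\cD_\kk$. A homotopy Cartesian square of model categories gives a Cartesian square of underlying $\infty$-categories \cite{Bal}. We use (2) only in this form.

Let $X\in\cF(\kk)$ be fibrant. The \textbf{space of deformations} $\Def(X,R)$ is the classifying space of the following category. Its objects are the cofibrant $Y\in\cF(R)$ equipped with a weak equivalence $\varepsilon_!Y\to X$. Its morphisms are the compatible weak equivalences.

We will use twice the following restatement of adjointness.

\begin{rem}\label{r:fiber}
Let $L:\mathcal A\rightleftarrows\mathcal B:G$ be an adjunction of $\infty$-categories, and let $Z\in\mathcal B$. Then $\mathcal A\times_{\mathcal B}\mathcal B_{/Z}\simeq\mathcal A_{/GZ}$. So the fiber of $L:\mathcal A^\simeq\to\mathcal B^\simeq$ over $Z$ is the space of those objects $Y\to GZ$ of $\mathcal A_{/GZ}$ whose adjoint $LY\to Z$ is an equivalence.
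\end{rem}

Since $\varepsilon^*X$ is fibrant, the model category $\cF(R)_{/\varepsilon^*X}$ presents $(\cD_R)_{/\varepsilon^*X}$ \cite[Corollary 7.6.13]{Cis}. The classifying space of its weak equivalences between cofibrant objects is the maximal subgroupoid of this $\infty$-category \cite{DK}. By definition, $\Def(X,R)$ is the union of the components on which the adjoint map is an equivalence. So Remark \ref{r:fiber} gives
\begin{equation}\label{e:deffib}
\Def(X,R)\simeq\mathrm{fib}_X\big(\varepsilon_!:\cD_R^\simeq\to\cD^\simeq\big).
\end{equation}

Let $M$ be an $\Omega$-spectrum of connective augmented algebras with artinian entries, so that $\Omega^\infty M=M_{0,0}$. We call $M$ \textbf{connective} if $\pi_0M_{j,j}=\kk$ for all $j\geq1$. The diagram $M(X)$ in $\cF(\kk)_{X//X}$ is defined by
$$M(X)_{p,q}=u^*u_!X,\qquad\text{where } u:\kk\to M_{p,q}.$$
The map from this entry to $X$ is induced by $\varepsilon$.

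\subsection{Comparison with Quillen cohomology}

\begin{thm}\label{t:def}
Let $X\in\cF(\kk)$ be fibrant and cofibrant, and let $M$ be connective. Then $M(X)$ is an $\Omega$-spectrum, and
$$\Def(X,\Omega^\infty M)\simeq\HQ^\star(X;M(X)[1]).$$
Hence $\pi_n\Def(X,\Omega^\infty M)\cong\HQ^{1-n}(X;M(X))$ for all $n\geq0$ and all base points.
\end{thm}

\begin{proof}
Put $\cD_j=\cD_{M_{j,j}}$ and $X_j=M(X)_{j,j}$. By condition (1), the entries of $M(X)$ compute the corresponding derived functors, and the off-diagonal ones are equivalent to $X$. By connectivity, condition (2) applies to the diagonal squares of $M$. It gives Cartesian squares
\begin{equation}\label{e:square}
\begin{CD}
\cD_j @>{\varepsilon_!}>> \cD\\
@V{\varepsilon_!}VV @VV{u_!}V\\
\cD @>{u_!}>> \cD_{j+1}.
\end{CD}
\end{equation}
The two projections of a pullback jointly detect equivalences. So $\varepsilon_!:\cD_j\to\cD$ is conservative.

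For $Y\in\cD$, the space of maps $u_!Y\to u_!X$ in $\cD_j$ is the pullback of the mapping spaces in the other three corners. By adjunction, this says that $\Map(Y,-)$ takes the $j$-th diagonal square of $M(X)$ to a Cartesian square. Thus $M(X)$ is an $\Omega$-spectrum, and
$$\HQ^\star(X;M(X)[1])\simeq\Map_{\cD_{/X}}(X,X_1).$$

By \eqref{e:deffib} and the case $j=0$ of \eqref{e:square}, $\Def(X,\Omega^\infty M)$ is the fiber of $u_!:\cD^\simeq\to\cD_1^\simeq$ over $u_!X$. By Remark \ref{r:fiber}, this is the space of objects $Y\to X_1$ whose adjoint $\alpha:u_!Y\to u_!X$ is an equivalence. By conservativity we may test this on $\varepsilon_!\alpha$, which is the composite $Y\to X_1\to X$. We are left with the space of maps $Y\to X_1$ in $\cD_{/X}$ whose source is a terminal object. Terminal objects form a contractible space, so this is $\Map_{\cD_{/X}}(X,X_1)$.

The last assertion follows because $\HQ^\star(X;M(X)[1])$ is an infinite loop space.
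\end{proof}

With $V$ as in \S\ref{s:thm}, the spectrum $M=\kk\ltimes V$ is connective and $\Omega^\infty M$ is the algebra of dual numbers. So the theorem covers first-order deformations in the classical sense.

\begin{rem}\label{r:counter}
Connectivity cannot be dropped. Set $M_{p,q}=\kk\ltimes V_{p-1,q-1}$ for $p,q\geq1$, and $M_{p,q}=\kk$ otherwise. This is an $\Omega$-spectrum with artinian entries, because the homotopy pullback of $\kk\to\kk\ltimes\kk\leftarrow\kk$ in connective algebras is $\kk$.

Let $\cF(R)$ be the category of connective $R$-modules, which is a formal moduli context \cite[\S5.3]{HH}, and let $X=\kk$. Then $\Def(X,\Omega^\infty M)=\Def(X,\kk)$ is contractible. However, $M(X)$ is an $\Omega$-spectrum with $M(X)_{1,1}=\kk\oplus\kk$. So $\HQ^\star(X;M(X)[1])$ is the space of sections of the projection $\kk\oplus\kk\to\kk$, which is the discrete set $\kk$.
\end{rem}

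\end{document}
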